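\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{looptheorem}{Loop theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\intr}{int}

\begin{document}

\subjclass[2020]{37B35, 37E99, 57K10}

\title[Invariant knots and additional invariant structure]{A short proof that an invariant knot forces additional invariant structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $(Q,Q_0)$ be an index pair for a continuous flow in a $3$--manifold. By a theorem of S\'anchez-Gabites, an invariant link that is contractible and nontrivial in the interior of $Q-Q_0$ has other trajectories passing arbitrarily close to it that never leave $Q-Q_0$. We give a short proof. Singular disks spanning the link are pushed forwards and backwards by the flow, and the two resulting families are shown to meet on the boundary of a tubular neighbourhood. Isolating blocks and handle decompositions are not needed.
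\end{abstract}

\maketitle

\section{Introduction}

Wa\.zewski's principle \cite{wazewski} and the Conley index \cite{conley} detect invariant sets in a region from the way trajectories enter and leave it. S\'anchez-Gabites \cite{sg} discovered that in dimension three there is another source of such information: an invariant set which is already known, and which is knotted, can force the existence of more. The purpose of this note is to give a direct proof of his theorem.
\smallskip

A) We begin with the simplest case. Throughout, $M$ is a $3$--manifold without boundary carrying a continuous flow $(p,t) \mapsto p \cdot t$. Let $N \subseteq M$ be a compact $3$--manifold such that for each $p \in \partial N$ there is an $\epsilon > 0$ for which $p \cdot (0,\epsilon)$ or $p \cdot (-\epsilon,0)$ is disjoint from $N$. The isolating blocks of Conley and Easton \cite{conleyeaston} are of this kind. A link is \emph{contractible} in a set if each of its components is nullhomotopic there, and \emph{trivial} in it if the components bound pairwise disjoint embedded disks there.

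\begin{theorem*} If an invariant tame link $K$ is contractible and nontrivial in $N$, then there are points of $N-K$ arbitrarily close to $K$ whose trajectories never leave $N$.
\end{theorem*}

B) In the general theorem the region comes from an index pair, and the components of the link are only required to be knot-like compacta, a class that includes all tame knots. Both notions are recalled in Section \ref{sec:background}.

\begin{theorem} \label{thm:main} Let $(Q,Q_0)$ be an index pair in $M$ and put $W := \intr (Q-Q_0)$. Let $K \subseteq W$ be an invariant link of knot-like sets, contractible and nontrivial in $W$. Then for each neighbourhood $U$ of $K$ there is a point $p \in U-K$ with $p \cdot \mathbb{R} \subseteq Q-Q_0$.
\end{theorem}

The proof gives slightly more than \cite{sg} states: $p$ can be found on the boundary of any prescribed tubular neighbourhood of $K$ in $W$, and $M$ need not be orientable.

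One point in the statement needs comment. In \cite[Theorems 1 and 26]{sg} the hypotheses are placed in the interior of $\overline{Q-Q_0}$. That interior equals $W$ unless it contains points of $Q_0$, and when it equals $W$ the hypotheses there and here are the same. In the remaining degenerate case the proof in \cite{sg} also needs the link and its contraction to lie in $W$, since it begins by enclosing them in the interior of a subset of $Q-Q_0$ \cite[Proposition 28]{sg}. This tacit assumption cannot be dropped: Example \ref{ex:closure} shows that the statement is false without it.
\smallskip

C) The only earlier proof we know of is the original one. It uses Lyapunov functions and the theorem of Chewning and Owen on local sections \cite{chewningowen} to replace the index pair with an isolating block. It then obtains that block from a smaller one by attaching ``coloured'' handles, and identifies the smaller block near $K$ by means of Edwards' concentricity theorem \cite{edwards}. Keeping track of the colours allows the link to be moved to the boundary, where Dehn's lemma applies. Related cutting arguments appear in \cite{sg2}.

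We leave the region as it is and move the contraction of $K$ instead. Suppose that $K$ is a tame knot, with tubular neighbourhood $T$. Take a singular disk bounded by $K$ and let it flow for time $t$, once forwards and once backwards, stopping any points that are about to leave $W$. Since $K$ is invariant, this yields two singular disks whose boundaries still run along $K$. The first meets $\partial T$ in a nonzero multiple of the meridian, because $K$ is knotted. The second meets $\partial T$ in a loop that winds along $T$, for homological reasons. Two such loops on a torus must cross, and the trajectory of a crossing point stays in $W$ during $[-t,t]$. It remains to let $t \to \infty$.

The tools are classical. The loop theorem takes the place that Dehn's lemma has in \cite{sg}. Lemma \ref{lem:sublink} is a version of the familiar fact that the boundary of a knotted solid torus is incompressible in its exterior \cite[Chapter 4]{rolfsen}, which was applied to attractors in \cite{bargesg}. Section \ref{sec:disks} also uses the usual innermost circle argument, and Lemma \ref{lem:stop} combines Wa\.zewski's idea of stopping trajectories continuously with the standard insertion of a continuous function between two semicontinuous ones. What we believe to be new is the idea of intersecting the two displaced disks. No result of \cite{sg} is used.

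Section \ref{sec:background} fixes the definitions. Section \ref{sec:disks} contains the topological half of the argument and Section \ref{sec:proof} the dynamical half. Section \ref{sec:concluding} has some final remarks and the example just mentioned.

\section{Background definitions} \label{sec:background}

\subsection{} By the theorems of Bing and Moise (see \cite{moise}), any finite disjoint union of tame solid tori in $M$ is a polyhedron for a suitable triangulation of $M$. The flow need not respect this triangulation. Apart from this convention and elementary piecewise linear topology, our one tool from $3$--manifold theory is the following result of Papakyriakopoulos and Stallings \cite[Theorem 4.2]{hempel}.

\begin{looptheorem} Let $X$ be a triangulated $3$--manifold, not necessarily compact or orientable, and let $F$ be a component of $\partial X$. If $\pi_1(F) \to \pi_1(X)$ is not injective, there is a polyhedral disk $D \subseteq X$ such that $D \cap \partial X = \partial D$ is a noncontractible curve in $F$.
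\end{looptheorem}

We say that a loop in a solid torus \emph{winds} in it if its class in the first homology group of the solid torus is nonzero. The closed unit disk is denoted by $\mathbb{D}$.

\subsection{} \label{subsec:knotlike} The next definitions come from \cite[\S 7.1]{sg}. Two solid tori $T' \subseteq \intr T$ are \emph{concentric} if $T - \intr T' \cong \partial T \times [0,1]$; a core of $T'$ is then also a core of $T$. A compact set is \emph{knot-like} if it has a neighbourhood basis of nested, concentric, tame solid tori. We fix one such basis for each knot-like set.

A \emph{link of knot-like sets} is a disjoint union $K = K_1 \cup \ldots \cup K_r$ of them. By a \emph{tubular neighbourhood} of $K$ we mean a disjoint union $T = T_1 \cup \ldots \cup T_r$ with $T_i$ in the basis of $K_i$. If $W \supseteq K$ is open, the cores of any two tubular neighbourhoods contained in $W$ form equivalent links in $W$, and $K$ is called contractible or nontrivial in $W$ when these links are. For a tame link this is the usual meaning. Note that every neighbourhood of $K_i$ contains a loop that winds in $T_i$, namely the core of a smaller torus of the basis.

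\subsection{} As in \cite{salamon}, an \emph{index pair} is a pair of compact sets $Q_0 \subseteq Q$ such that:
\begin{itemize}
\item[(i)] every full trajectory contained in $\overline{Q-Q_0}$ lies in $\intr (Q-Q_0)$;
\item[(ii)] if $p \in Q_0$ and $p \cdot [0,t] \subseteq Q$, then $p \cdot [0,t] \subseteq Q_0$;
\item[(iii)] if $p \in Q$ and $p \cdot [0,+\infty) \not\subseteq Q$, then $p \cdot [0,t] \subseteq Q$ and $p \cdot t \in Q_0$ for some $t \geq 0$.
\end{itemize}
(In \cite{sg} condition (i) is also phrased with the interior of $\overline{Q-Q_0}$, which makes no difference outside the degenerate case discussed above.)

Say that an open set $W$ has \emph{no interior tangencies} if every trajectory segment $p \cdot [0,t] \subseteq \overline{W}$ with both endpoints in $W$ is contained in $W$. This property is unaffected by reversing time.

\begin{lemma} \label{lem:pair} If $(Q,Q_0)$ is an index pair, then $W = \intr (Q-Q_0)$ has no interior tangencies.
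\end{lemma}
\begin{proof} Let $p \cdot [0,t] \subseteq \overline{W} \subseteq Q$ have its endpoints in $W$. The segment misses $Q_0$, for otherwise (ii) would give $p \cdot t \in Q_0$. Hence $p$ has an open neighbourhood $V \subseteq W$ such that $V \cdot [0,t]$ misses $Q_0$. By (iii) no point of $V$ leaves $Q$ during $[0,t]$. So the open set $V \cdot [0,t]$ is contained in $Q-Q_0$, and therefore in $W$.
\end{proof}

\section{An intersection property of singular disks} \label{sec:disks}

There is no dynamics in this section. We fix an open set $W \subseteq M$ and a disjoint union $T = T_1 \cup \ldots \cup T_r \subseteq W$ of polyhedral solid tori whose cores $c_1,\ldots,c_r$ form a link that is contractible and nontrivial in $W$. In particular the $c_i$ do not bound disjoint polyhedral disks in $W$, and within this section ``trivial'' refers to polyhedral disks. Our goal is the following.

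\begin{proposition} \label{prop:meet} For each $i$ let $f_i, g_i : \mathbb{D} \to W$ be continuous maps whose boundary loops lie in $\intr T_i$ and wind in $T_i$. Then $f_i(\mathbb{D}) \cap g_j(\mathbb{D}) \cap \partial T \neq \emptyset$ for some $i$ and $j$.
\end{proposition}

We first arrange that the tori be incompressible from the outside.

\begin{lemma} \label{lem:sublink} Suppose that every proper sublink of $c_1 \cup \ldots \cup c_r$ is trivial in $W$, and let $X := W - \intr T$. Then $\pi_1(\partial T_j) \to \pi_1(X)$ is injective for every $j$.
\end{lemma}
\begin{proof} Suppose this fails for $j = 1$, say. The loop theorem gives a properly embedded disk $D \subseteq X$ whose boundary is noncontractible in $\partial T_1$. Let $m \in H_1(T_1) = \mathbb{Z}$ be the class of $\partial D$. A regular neighbourhood $R \subseteq W$ of $T_1 \cup D$ is bounded by a $2$--sphere, because $\partial D$ does not separate $\partial T_1$, and $\pi_1(R) = \mathbb{Z}/m\mathbb{Z}$ is generated by $c_1$. By van Kampen's theorem $\pi_1(R)$ injects into $\pi_1(W)$, where $c_1$ is trivial. Hence $m = \pm 1$. Thus $\partial D$ is a longitude of $T_1$ and cobounds an annulus in $T_1$ with $c_1$. This annulus and $D$ form a disk $D_1$ which is bounded by $c_1$ and misses the other cores.

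By hypothesis $c_2,\ldots,c_r$ bound disjoint disks $D_2,\ldots,D_r \subseteq W$. Thicken $D_1$ to a ball $B \subseteq W$ that contains $D_1$ in its interior and misses $c_2,\ldots,c_r$. There is a piecewise linear homeomorphism $h$ of $W$, supported in $B$, that squeezes $D_1$ into a small ball disjoint from $D_2 \cup \ldots \cup D_r$. Then $D_1, h^{-1}(D_2), \ldots, h^{-1}(D_r)$ are disjoint disks bounded by $c_1,\ldots,c_r$, contrary to the nontriviality of the link.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meet}] Discarding some of the tori, together with their maps, we may pass to a minimal nontrivial sublink, so that Lemma \ref{lem:sublink} applies. Suppose the conclusion is false. By compactness it remains false after a small perturbation of the maps, so we may take them to be piecewise linear and transverse to $\partial T$. The preimage of $\partial T$ under each map is then a finite family of disjoint circles in the interior of $\mathbb{D}$.
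\smallskip

\emph{Claim 1.} For every $j$, each of $f_j$ and $g_j$ sends one of its circles to a loop in $\partial T_j$ that winds in $T_j$.

Consider $g_j$; the argument for $f_j$ is the same. Cut $\mathbb{D}$ along the circles and let $P$ be the piece containing $\partial \mathbb{D}$. Then $g_j(P) \subseteq T_j$, so the loop $g_j|_{\partial \mathbb{D}}$ is homologous in $T_j$ to the sum of the images of the other boundary circles of $P$. Since it winds in $T_j$, so does one of them.
\smallskip

\emph{Claim 2.} For some $j$, the map $f_1$ sends one of its circles to a loop in $\partial T_j$ that is contractible in $T_j$ but not in $\partial T_j$.

Call a circle of $f_1$ essential if its image loop is noncontractible in $\partial T$. Essential circles exist by Claim 1. Choose an innermost one $\mu$, with $f_1(\mu) \subseteq \partial T_j$, and let $P$ be the piece of $\mathbb{D}$ lying immediately inside $\mu$. It is a disk with (possibly no) holes, and $f_1$ maps it either into $T_j$ or into $X$. The circles bounding the holes are not essential, so $f_1|_P$ extends over the holes by maps into $\partial T$. Hence $f_1|_{\mu}$ is contractible either in $T_j$ or in $X$, and Lemma \ref{lem:sublink} rules out the latter.
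\smallskip

Take $j$ as in Claim 2 and a meridian--longitude basis of $H_1(\partial T_j)$. The loop of Claim 2 lies in $f_1(\mathbb{D})$ and has class $(a,0)$ with $a \neq 0$. By Claim 1, $g_j(\mathbb{D})$ contains a loop in $\partial T_j$ of class $(b,c)$ with $c \neq 0$. The intersection number of these loops is $\pm ac \neq 0$, so they meet. This is a contradiction.
\end{proof}

\section{Finding the additional invariant structure} \label{sec:proof}

\subsection{} The next lemma lets us flow a compact set without leaving $W$, in such a way that the points which have to be stopped early end up out of the way.

\begin{lemma} \label{lem:stop} Let $W$ be an open set with no interior tangencies, let $C \subseteq W$ be compact, and let $t > 0$. There is a continuous function $\tau : C \to [0,t]$ such that, for every $q \in C$,
\begin{itemize}
\item[(a)] $q \cdot [0,\tau(q)] \subseteq W$;
\item[(b)] if $q \cdot \tau(q) \in C$, then $\tau(q) = t$.
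\end{itemize}
\end{lemma}
\begin{proof} For $q \in C$ set
\[ \ell(q) := \max \{ s \in [0,t] : q \cdot [0,s] \subseteq \overline{W} \text{ and } q \cdot s \in C \}. \]
The pairs $(q,s)$ satisfying these conditions form a compact set containing $C \times \{0\}$, so $\ell$ is well defined and upper semicontinuous. As $W$ has no interior tangencies, $q \cdot [0,\ell(q)] \subseteq W$. Since $W$ is open, there is a number $s$ with
\begin{equation} \label{eq:s} s > \ell(q) \quad \text{and} \quad q \cdot [0,s] \subseteq W, \end{equation}
and the same $s$ works for all points of $C$ near $q$. For a fixed $q$, the numbers satisfying \eqref{eq:s} form an interval. Averaging these local choices with a partition of unity therefore gives a continuous function $\sigma$ on $C$ such that $s = \sigma(q)$ satisfies \eqref{eq:s} for every $q$.

Let $\tau := \min \{\sigma,t\}$. Then (a) holds. If $q \cdot \tau(q) \in C$, the definition of $\ell$ gives $\tau(q) \leq \ell(q) < \sigma(q)$, so $\tau(q) = t$.
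\end{proof}

\subsection{} Both theorems of the Introduction follow from this one.

\begin{theorem} \label{thm:general} Let $W \subseteq M$ be an open set with no interior tangencies, and let $K \subseteq W$ be an invariant link of knot-like sets, contractible and nontrivial in $W$. For every tubular neighbourhood $T \subseteq W$ of $K$ there is a point $p \in \partial T$ with $p \cdot \mathbb{R} \subseteq \overline{W}$.
\end{theorem}
\begin{proof} Fix $t > 0$. Each $K_i$ is invariant, being a component of $K$, so
\[ V_i := \{ q \in M : q \cdot [-t,t] \subseteq \intr T_i \} \]
is a neighbourhood of $K_i$. Choose a loop $\gamma_i$ in $V_i$ that winds in $T_i$ (Subsection \ref{subsec:knotlike}). It is homotopic in $T_i$ to a multiple of the core, hence contractible in $W$, so it extends to a map $d_i : \mathbb{D} \to W$.

Let $C := T \cup \bigcup_i d_i(\mathbb{D})$. Apply Lemma \ref{lem:stop} to the flow and to the reverse flow, obtaining functions $\tau^+, \tau^- : C \to [0,t]$, and define maps $F, G : C \to W$ by
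\[ F(q) := q \cdot \tau^+(q), \qquad G(q) := q \cdot (-\tau^-(q)). \]
Because $\gamma_i$ lies in $V_i$, sliding along trajectories deforms it into $F \circ \gamma_i$ and into $G \circ \gamma_i$ within $\intr T_i$. So Proposition \ref{prop:meet} applies to $f_i := F \circ d_i$ and $g_i := G \circ d_i$, and yields a point
\[ p = F(q) = G(q') \in \partial T \quad \text{with } q, q' \in C. \]
Since $p \in C$, property (b) gives $\tau^+(q) = \tau^-(q') = t$. Then (a) gives
\[ p \cdot [-t,t] = (q \cdot [0,t]) \cup (q' \cdot [-t,0]) \subseteq W. \]

Thus the compact sets $\{ p \in \partial T : p \cdot [-t,t] \subseteq \overline{W} \}$ are nonempty for all $t > 0$. They decrease as $t$ grows, so they have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] By Lemma \ref{lem:pair} we may apply Theorem \ref{thm:general} to $W$ and a tubular neighbourhood $T \subseteq U \cap W$. We obtain a point $p \in \partial T \subseteq U-K$ whose trajectory lies in $\overline{W} \subseteq \overline{Q-Q_0}$. By condition (i) of an index pair, it lies in $Q-Q_0$.
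\end{proof}

For the theorem in part A) of the Introduction, take $W = \intr N$. The condition on $\partial N$ shows at once that $K \subseteq W$ and that $W$ has no interior tangencies. The link is nontrivial in $W$, and a collar of $\partial N$ shows that it is contractible in $W$. So Theorem \ref{thm:general} applies again.

\section{Concluding remarks} \label{sec:concluding}

The proof of Theorem \ref{thm:general} uses little about $K$. Given disjoint tame solid tori $T_i \subseteq W$ whose cores form a contractible nontrivial link in $W$, it suffices that each $\intr T_i$ contain an invariant set every neighbourhood of which contains a loop winding in $T_i$. This allows, for example, the standard solenoids. On the other hand, our argument says nothing about the structure of isolating blocks. It does not replace the handle theorem of \cite{sg}, nor the criterion for nullhomologous links derived from it in \cite[\S 8]{sg}.

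We finish by showing that $W$ cannot be replaced with the interior of $\overline{Q-Q_0}$ in Theorem \ref{thm:main}.

\begin{example} \label{ex:closure} Write the points of $\mathbb{S}^3 \subseteq \mathbb{C}^2$ as $(z,w) = (e^{i\alpha} \cos \theta, e^{i\beta} \sin \theta)$ with $0 \leq \theta \leq \pi/2$. The smooth vector field $Y := (iz, i\sqrt{2}\,w) + \operatorname{grad} (2|zw|^2)$ has equations
\[ \dot{\alpha} = 1, \qquad \dot{\beta} = \sqrt{2}, \qquad \dot{\theta} = \sin 4\theta. \]
The Hopf link $K = \{zw = 0\}$ is invariant, and every other trajectory has the whole torus $\{\theta = \pi/4\}$ as its $\omega$--limit. Let $B$ be a small open round ball centred on this torus and let $Q := \mathbb{S}^3 - B$. Every point outside $K$ eventually enters $B$, so $K$ is the maximal invariant subset of the closed ball $Q$.

Let $E \subseteq \partial B$ be the compact set where $Y$ points into $B$ or is tangent to $\partial B$. Define $Q_0$ as the union of all segments $p \cdot [0,t] \subseteq Q$ with $p \in E$ and $t \geq 0$. The times $t$ are bounded, because $E$ is compact and each of its points enters the open set $B$. Hence $Q_0$ is compact. It misses $K$, it satisfies (ii) by construction, and it satisfies (iii) because trajectories leave $Q$ through $E$. So $(Q,Q_0)$ is an index pair.

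A point of $Q_0 - \partial B$ lies on the trajectory of a tangency point, so it is a critical value of the flow map $\partial B \times \mathbb{R} \to \mathbb{S}^3$. By Sard's theorem $Q_0$ has measure zero, whence $\overline{Q-Q_0} = Q$. Thus $K$ is contractible and nontrivial in the interior of $\overline{Q-Q_0}$, which is an open ball, and yet no trajectory outside $K$ stays in $Q$. To obtain an example in $\mathbb{R}^3$, multiply $Y$ by a smooth function that equals $1$ near $Q$ and vanishes exactly at the centre of $B$, and remove that centre.
\end{example}

\end{document}
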